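\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Tt}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\vv}{\mathbf v}
\newcommand{\Crit}{\operatorname{Crit}}
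\newcommand{\ind}{\operatorname{ind}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Adiabatic limits for Lagrange multipliers:\\
all index differences and Rabinowitz--Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on a constraint and its Lagrange multiplier function have the
same critical points, but different gradient flow lines. For one constraint
and index difference one, the flow lines are known to correspond once the
metric in the multiplier direction is shrunk by a small factor $\eps^2$.
We show that the moduli spaces are diffeomorphic for every index difference
and any number of constraints, and that they lie at the optimal distance
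$O(\eps^2)$ from each other. No completeness or properness is assumed.

We then carry out the adiabatic limit on loop space. For every Liouville
domain of dimension at least four with Morse--Bott Reeb flow, the area
functional restricted to the loops of mean Hamiltonian zero has a Floer
complex, and this complex is isomorphic to the Rabinowitz--Floer complex.
\end{abstract}

\tableofcontents

\section{Introduction}

Lagrange's rule removes a constraint at the price of a new variable.
Let $(M,G)$ be a Riemannian manifold. Let $F\colon M\to\R$ and
$H\colon M\to\R^k$ be smooth maps such that zero is a regular value of $H$
and $\Sigma:=H^{-1}(0)$ is compact. Write $f$ and $g$ for the restrictions
of $F$ and $G$ to $\Sigma$. For $q\in\Sigma$ let $\chi(q)\in\R^k$ be the
vector that makes $\nabla F+dH^*\chi$ tangent to $\Sigma$ at $q$. The rule
says that the critical points of the \textbf{Lagrange multiplier function}
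\[
 F_H\colon M\times\R^k\to\R,\qquad
 (u,\tau)\mapsto F(u)+\inner{\tau}{H(u)},
\]
are the pairs $(x,\chi(x))$ with $x\in\Crit f$.

The rule does not extend to gradient flow lines. For the metric
$G\oplus\eps^2$ the downward gradient equation of $F_H$ reads
\begin{equation}\label{eq:flow}
 u'+\nabla F(u)+dH(u)^*\tau=0,\qquad \eps^2\tau'+H(u)=0 .
\end{equation}
At $\eps=0$ this is the gradient equation of $f$, with $\tau=\chi(u)$.
Given $x^\mp\in\Crit f$, let $\Mm^\eps_{x^-,x^+}$ be the space of solutions
that converge to $(x^\mp,\chi(x^\mp))$ as $s\to\mp\infty$.

Frauenfelder and Weber \cite[Thm.~A]{FW22} construct an injection
$\Mm^0_{x^-,x^+}\to\Mm^\eps_{x^-,x^+}$ for small $\eps$. Surjectivity is
the subject of the sequel \cite{FW25}. They assume that $(f,g)$ is
Morse--Smale, that the indices of $x^\mp$ differ by one, that $k=1$, that
$G$ is complete, and that $H^{-1}[-\kappa,\kappa]$ is compact for some
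$\kappa>0$. Our first result keeps only the first of these assumptions.

\begin{theoremABC}\label{thm:A}
Let $(f,g)$ be Morse--Smale. There are constants $\eps_0,c>0$ such that for
$\eps\in(0,\eps_0]$ the pair $(F_H,G\oplus\eps^2)$ is Morse--Smale, and for
all $x^\mp\in\Crit f$ there is a shift equivariant diffeomorphism
\[
 \Tt^\eps\colon\Mm^0_{x^-,x^+}\to\Mm^\eps_{x^-,x^+}.
\]
For every $q\in\Mm^0_{x^-,x^+}$ the pair $(u,\tau)=\Tt^\eps(q)$ satisfies
\begin{equation}\label{eq:rate}
 \|u-q\|_{W^{1,2}}+\|\tau-\chi(q)\|_{W^{1,2}}\le c\,\eps^2 .
\end{equation}
The exponent $2$ is optimal for each $q$ along which $\chi$ is not constant.
\end{theoremABC}

\begin{remark}
For compact $M$ and $k=1$, Schecter and Xu \cite{SX14} were the first to
compare these moduli spaces and to identify the two Morse complexes. They
give one proof by the implicit function theorem and one by slow manifolds,
and they propose the vector valued case as a generalization. The homologies
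had been identified earlier in \cite{Fra06}. Estimate~\eqref{eq:rate}
improves the uniform bounds $\eps^{3/2}$ for $u$ and $\eps^{1/2}$ for $\tau$
in \cite{FW22} to $\eps^2$.
\end{remark}

The finite dimensional problem is posed in \cite{FW22} as a model for a
question on loop space. Our second result answers that question.
Let $(W,\lambda)$ be the completion of a Liouville domain with boundary
$\Sigma$, and put $\omega=d\lambda$. Let $H\colon W\to\R$ be a
\textbf{defining Hamiltonian} as in \cite{CF09}. This means that
$H^{-1}(0)=\Sigma$, that $dH$ has compact support, and that the vector field
$X$ given by $dH=\omega(\cdot,X)$ is the Reeb field along $\Sigma$.
For a loop $v\colon S^1=\R/\Z\to W$ put
\[
 \Aa(v):=-\int v^*\lambda,\qquad h(v):=\int_0^1H(v)\,dt,\qquad
 \Aa_H(v,\tau):=\Aa(v)+\tau h(v).
\]
We assume that the \textbf{Rabinowitz action functional} $\Aa_H$ is
Morse--Bott. This holds if the Reeb flow is Morse--Bott, hence for generic
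contact forms \cite{CF09}. Given a loop $J=(J_t)$ of compatible almost
complex structures, the analogue of~\eqref{eq:flow} is
\begin{equation}\label{eq:floer}
 \p_sv+J_t(v)\bigl(\p_tv-\tau X(v)\bigr)=0,\qquad \eps^2\tau'+h(v)=0 .
\end{equation}
For $\eps>0$ this equation defines Rabinowitz--Floer homology. For $\eps=0$
it is the gradient equation of $\Aa$ restricted to $h^{-1}(0)$. In both
cases one chooses a Morse function on $\Crit\Aa_H$ and counts flow lines
with cascades between its critical points, the \textbf{generators}.
A count is possible when $J$ is \textbf{regular}; see
Definition~\ref{def:cascades}.

\begin{theoremABC}\label{thm:B}
\mbox{}
\begin{itemize}
\item[\rm(i)] If $\dim W\ge4$, then the $J$ that are regular for the
 equation with $\eps=0$ are dense.
\item[\rm(ii)] Let $J$ be regular and $\Lambda>0$. There is $\eps_0>0$ such
 that the following holds for $\eps\in(0,\eps_0]$ and all generators $x,y$
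 with action in $[-\Lambda,\Lambda]$. The $0$-flow lines with cascades from
 $x$ to $y$ of virtual dimension zero form a finite set. This set is in
 bijection with the set of $\eps$-flow lines with cascades from $x$ to $y$
 of virtual dimension zero, and the latter are all regular.
\item[\rm(iii)] For regular $J$, counting $0$-flow lines modulo two defines
 a boundary operator. The resulting complex is isomorphic, as an action
 filtered complex, to the Rabinowitz--Floer complex. In particular, the
 Floer homology of $\Aa|_{h^{-1}(0)}$ is the Rabinowitz--Floer homology of
 $(\Sigma,W)$.
\end{itemize}
\end{theoremABC}

Both theorems rest on one device. Put $w:=\eps^2\tau'+H(u)$ and replace the
equation $w=0$ by $w'+w=0$, which has the same bounded solutions. For
$\eps=0$ this is Baumgarte's stabilization of constraints \cite{Bau72}.
The new equation can be solved for $\tau$, uniformly in $\eps$. What remains
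is a non-local equation for $u$ alone, and it is a $C^1$-small perturbation
of its limit in ordinary Sobolev norms. Thus we do not need the
$\eps$-dependent norms of the Dostoglou--Salamon method \cite{DS94} used in
\cite{FW22}. A general framework for that method is developed in
\cite{BW24}.

\begin{convention}[Notation]
A prime denotes $\p_s$, and $\|\cdot\|$ is the $L^2$ norm. Differences and
higher derivatives of maps into $M$ or $W$ refer to a fixed Euclidean
embedding. Constants $C$ may change from line to line. They never depend on
$\eps$, nor on the trajectory unless one has been fixed.
\end{convention}

\subsection{Outline}

Section~\ref{sec:linear} inverts the operator that determines $\tau$.
Section~\ref{sec:flows} uses the inverse to eliminate the multiplier.
Section~\ref{sec:IFT1} proves Theorem~\ref{thm:A} by flowing one moduli
space onto the other, as in Ehresmann's fibration theorem.

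Section~\ref{sec:apriori} proves bounds and exponential decay
for~\eqref{eq:floer} that are uniform down to $\eps=0$. The main difficulty
is that $\nabla h$ is not bounded away from zero on $h^{-1}(0)$. We show
that it is bounded away from zero along flow lines.
Section~\ref{sec:operators} treats the linearized operators and proves
Theorem~\ref{thm:B}\,(i). Section~\ref{sec:IFT2} proves (ii) and (iii).

\subsection{Motivation and general perspective}

The restricted area functional is additive under concatenation of loops,
whereas $\Aa_H$ is not. For this reason Frauenfelder \cite{Fra22} proposed
it as a source of product structures. He matched the flow lines of the two
functionals on a symplectization with $H=e^r-1$, by solving a
Kazdan--Warner equation. That argument uses the translation symmetry of the
symplectization.

Konrad \cite{Kon25} introduced the Floer homology of the restriction on
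Liouville domains, under the name constrained Floer homology. She developed
its Fredholm theory and bounded the multiplier under the assumption that
$\nabla H$ is the Liouville field. Theorem~\ref{thm:apriori} below needs no
gradient type assumption. Our Hamiltonians are constant at infinity, so they
form a different class from hers.

Some questions remain open. Our $\eps_0$ in Theorem~\ref{thm:B} depends on
$\Lambda$. In dimension two the regularity of $J$ stays a hypothesis. We do
not treat orientations or products.

\section{Linear estimates}\label{sec:linear}

Let $E$ be one of the following spaces of functions $y\colon\R\to\R^k$,
where $1\le p\le\infty$ and $0\le\delta\le1$. The space $L^p_\delta$ has the
norm $\|e^{\delta|s|}y\|_{L^p}$. The uniformly local space $L^p_\ul$ has the
norm $\sup_s\|y\|_{L^p(s,s+1)}$. All of them lie in $L^1_\ul$. Convolution
with a measure $m$ acts on $E$ with norm at most the \textbf{weighted mass}
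$\int e^{|s|}\,d|m|$.

For a measurable function $a$ on $\R$ with values in the symmetric
$k\times k$ matrices put
\[
 L_\eps:=a-\eps^2(\p_s^2+\p_s).
\]

\begin{lemma}[Uniform inverse]\label{le:L}
Given $0<a_0\le a_1$, there are $\eps_1,C>0$ such that the following holds
for $\eps\in(0,\eps_1]$ and $a_0\le a\le a_1$. For $y\in E+\p_sE$ the
equation $L_\eps\sigma=y$ has exactly one solution $\sigma\in L^1_\ul$, and
\[
 \|\p_s^i\,L_\eps^{-1}\,\p_s^j\|_{E\to E}\le C\eps^{-i-j},\qquad
 i,j\in\{0,1\}.
\]
\end{lemma}

\begin{proof}
Put $\nu:=(\frac14+a_1\eps^{-2})^{1/2}$. The operator
$a_1-\eps^2(\p_s^2+\p_s)$ is injective on tempered distributions and has the
fundamental solution
\[
 \Gamma(s)=\frac{1}{2\eps^2\nu}\,e^{-s/2-\nu|s|}.
\]
So $L_\eps\sigma=y$ is equivalent to
\[
 \sigma=\Gamma*y+\Gamma*\bigl((a_1-a)\sigma\bigr).
\]
The weighted mass of $\Gamma$ is at most $(\eps^2\nu(\nu-\frac32))^{-1}$,
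which tends to $1/a_1$ as $\eps\to0$. Hence for small $\eps$ the last term
has operator norm at most $1-a_0/(2a_1)$, both on $E$ and on $L^1_\ul$.
This gives existence and uniqueness. The measures $\Gamma'$ and $\Gamma''$
have weighted masses $O(\eps^{-1})$ and $O(\eps^{-2})$. The estimates with
$i=0$ follow at once, and those with $i=1$ follow by differentiating the
integral equation.
\end{proof}

For $\eps=0$ the inverse is multiplication by $a^{-1}$. Put
$K_\eps:=\eps^2L_\eps^{-1}(\p_s+1)$. Computing $L_\eps(a^{-1}y)$ shows that
\begin{equation}\label{eq:K}
 L_\eps^{-1}y=a^{-1}y+K_\eps\,\p_s(a^{-1}y)
\end{equation}
whenever $a^{-1}y\in L^1_\ul$ and $\p_s(a^{-1}y)\in E$. By Lemma~\ref{le:L}
\begin{equation}\label{eq:Kest}
\begin{gathered}
 \|K_\eps y\|_E\le C\eps\|y\|_E,\qquad \|(K_\eps y)'\|_E\le C\|y\|_E,\\
 \|K_\eps y\|_E\le C\eps^2\bigl(\|y\|_E+\|y'\|_E\bigr).
\end{gathered}
\end{equation}
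The operator $L_\eps^{-1}$ depends smoothly on $a\in L^\infty$. Its
derivative in the direction $\hat a$ is $-L_\eps^{-1}\hat aL_\eps^{-1}$, so
derivatives of each order are bounded uniformly in $\eps$.

\section{Downward gradient flows}\label{sec:flows}

In this section and the next we are in the setting of Theorem~\ref{thm:A}.

\subsection{Ambient flow near the constraint}

Choose an open neighborhood $U$ of $\Sigma$ with compact closure along which
$dH$ is onto. Then $|H|\ge\kappa$ on $\p U$ for some $\kappa>0$. On
$\overline U$ define
\[
 a:=dH\,dH^*,\quad b:=dH(\nabla F),\quad \chi:=a^{-1}(H-b),\quad
 Y:=\nabla F+dH^*\chi .
\]
This extends the function $\chi$ of the introduction, and
\begin{equation}\label{eq:Y}
 dH(Y)=H,\qquad Y|_\Sigma=\nabla f .
\end{equation}
The critical points of $F_H$ are non-degenerate. Indeed, if $(\xi,\ell)$
lies in the kernel of the Hessian, then $dH\xi=0$. Hence $\xi$ lies in the
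kernel of the Hessian of $f$, so $\xi=0$, and then $dH^*\ell=0$. It follows
that the elements of $\Mm^\eps_{x^-,x^+}$ converge exponentially at both
ends.

\begin{lemma}[Confinement]\label{le:confine}
For small $\eps>0$, every $(u,\tau)\in\Mm^\eps_{x^-,x^+}$ satisfies
$u(\R)\subset U$.
\end{lemma}

\begin{proof}
The energy identity reads
\[
 \int_\R\bigl(|u'|^2+\eps^{-2}|H(u)|^2\bigr)\,ds=f(x^-)-f(x^+)\le\osc f .
\]
While $u$ is in $\overline U$ we have
$\bigl|\frac d{ds}|H(u)|^2\bigr|\le C\eps(|u'|^2+\eps^{-2}|H(u)|^2)$.
Integrating from $-\infty$ gives $|H(u)|^2\le C\eps\osc f$ up to the first
time at which $u$ meets $\p U$. If $C\eps\osc f<\kappa^2$, there is no such
time.
\end{proof}

\subsection{Elimination of the multiplier}

Let $\Pp$ be the Hilbert manifold of $W^{1,2}$ paths in $U$ from $x^-$ to
$x^+$. For $u\in\Pp$ form $L_\eps$ and $K_\eps$ with the coefficient $a(u)$.
Using~\eqref{eq:K}, define
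\begin{align*}
 T_\eps(u)&:=L_\eps^{-1}\bigl(H(u)-b(u)\bigr)
   =\chi(u)+K_\eps\bigl(\chi(u)'\bigr),\\
 \Gg_\eps(u)&:=u'+\nabla F(u)+dH^*T_\eps(u)=u'+Y(u)+e_\eps(u),
\end{align*}
where $e_\eps(u):=dH^*K_\eps(\chi(u)')$ and $e_0:=0$. Then $\Gg_\eps$ is a
smooth, shift equivariant section of the bundle of $L^2$ vector fields over
$\Pp$. By~\eqref{eq:Y} a zero of $\Gg_0$ satisfies $H(u)'=-H(u)$. As $H(u)$
is bounded, it vanishes. Hence $\Gg_0^{-1}(0)=\Mm^0_{x^-,x^+}$.

\begin{lemma}[Elimination]\label{le:elim}
For small $\eps>0$ the map $u\mapsto(u,T_\eps(u))$ identifies
$\Gg_\eps^{-1}(0)$ with $\Mm^\eps_{x^-,x^+}$. At corresponding points the
linearizations of $\Gg_\eps$ and of~\eqref{eq:flow} have isomorphic kernels
and isomorphic cokernels.
\end{lemma}

\begin{proof}
Consider pairs $(u,\tau)$ with $u\in\Pp$ and $\tau-\chi(u)\in W^{1,2}$. By
Lemma~\ref{le:confine} they include all of $\Mm^\eps_{x^-,x^+}$. Let $P$ and
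$w$ be the two left hand sides in~\eqref{eq:flow}. Since
$dH(P)=H(u)'+b+a\tau$, we have
\begin{equation}\label{eq:key}
 (\p_s+1)w-dH(P)=H-b-L_\eps\tau=L_\eps\bigl(T_\eps(u)-\tau\bigr).
\end{equation}
Define a linear map $\Xi_u\colon L^2\oplus L^2\to L^2\oplus W^{1,2}$ by
\[
 \Xi_u(P,w):=(P+dH^*\sigma,\ \sigma),\qquad
 \sigma:=L_\eps^{-1}\bigl((\p_s+1)w-dH(P)\bigr).
\]
It is an isomorphism, because $L_\eps\colon W^{1,2}\to W^{-1,2}$ and
$\p_s+1\colon L^2\to W^{-1,2}$ are isomorphisms. By~\eqref{eq:key} it
carries the section $(P,w)$ to the section $(\Gg_\eps(u),T_\eps(u)-\tau)$.
So the two sections have the same zeros, and their linearizations at a zero
differ by $\Xi_u$. The linearization of the second section is
$(\xi,\ell)\mapsto(D\Gg_\eps\,\xi,\ dT_\eps\,\xi-\ell)$. Its kernel and
cokernel are those of $D\Gg_\eps$.
\end{proof}

\section{Implicit function theorem I -- finite dimensions}\label{sec:IFT1}

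We join $\Gg_0$ to $\Gg_\eps$ by the segment $\Gg^r:=\Gg_0+re_\eps$,
$r\in[0,1]$.

\subsection{A priori estimates}

\begin{lemma}\label{le:apriori}
For small $\eps$, every zero $u\in\Pp$ of any $\Gg^r$ satisfies
\[
 \|u'\|^2\le2\osc f,\qquad \|u'\|_\infty\le C,\qquad
 \|H(u)\|_\infty\le C\eps,\qquad \|e_\eps(u)\|\le C\eps^2 .
\]
\end{lemma}

\begin{proof}
Write $e=e_\eps(u)$. By~\eqref{eq:Kest} we have $\|e\|\le C\eps\|u'\|$.
By~\eqref{eq:Y} we have $H(u)'+H(u)=-r\,dH(e)$, and therefore
$\|H(u)\|_{W^{1,2}}\le C\eps\|u'\|$. Next,
\[
 \tfrac d{ds}\bigl(F+\inner\chi H\bigr)(u)
 =-|u'|^2-r\inner e{u'}+\inner{\chi(u)'}{H(u)} .
\]
Integration gives $\|u'\|^2\le\osc f+C\eps\|u'\|^2$. This proves the first
and the third estimate.

By~\eqref{eq:Kest} the function $\sigma:=K_\eps(\chi(u)')$ is now bounded in
$W^{1,2}$, hence in $L^\infty$. The equation $u'=-Y(u)-r\,dH^*\sigma$ then
bounds $u'$ in $L^\infty$ and in $W^{1,2}$. So $\chi(u)'$ is bounded in
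$W^{1,2}$, and the last inequality in~\eqref{eq:Kest} gives
$\|\sigma\|\le C\eps^2$.
\end{proof}

\subsection{Right inverse -- key estimate}

The next bound holds on the whole moduli space, including its non-compact
ends.

\begin{proposition}\label{prop:right}
For small $\eps$, the linearization $D\Gg^r(u)\colon W^{1,2}\to L^2$ at any
zero $u$ of any $\Gg^r$ has a right inverse of norm at most $C$.
\end{proposition}

\begin{proof}
With $\sigma=K_\eps(\chi(u)')$, the covariant derivative of $e_\eps$ is
\[
 De_\eps\,\xi=(\nabla_\xi dH^*)\sigma
 +dH^*\Bigl(K_\eps\bigl((d\chi\,\xi)'\bigr)
 -L_\eps^{-1}\bigl((da\,\xi)\sigma\bigr)\Bigr).
\]
Its norm is at most $C\eps$, by~\eqref{eq:Kest} and Lemma~\ref{le:apriori}.
So it suffices to treat $D_u\xi:=\nabla_s\xi+\nabla_\xi Y$. Let $D_u^*$ be
the formal adjoint.

\step{Step 1.} \emph{For small $\eps$ we have
$\|\eta\|_\infty\le C\|D_u^*\eta\|_{L^2_\ul}$ for all $\eta\in W^{1,2}$.}

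Otherwise there are $\eps_n\to0$, zeros $u_n$, and vector fields $\eta_n$
such that, after a shift, $\|\eta_n\|_\infty=|\eta_n(0)|=1$ and
$\|D_{u_n}^*\eta_n\|_{L^2_\ul}\to0$. By Lemma~\ref{le:apriori} a subsequence
of $u_n$ converges in $W^{1,2}_\loc$ to a flow line $q$ of $-\nabla f$,
possibly a constant one. The $\eta_n$ are bounded in $W^{1,2}_\loc$. So a
subsequence converges locally uniformly to a bounded solution $\eta\ne0$ of
$D_q^*\eta=0$.

On vector fields tangent to $\Sigma$, the operator $D_q$ is the linearized
gradient equation of $f$. Hence the tangential part of $\eta$ is a bounded
solution of the adjoint equation on $\Sigma$. It decays exponentially,
because $f$ is Morse, and so it vanishes by the Morse--Smale condition.
Thus $\eta=dH^*\theta$ with $\theta$ bounded. By~\eqref{eq:Y} we have
$dH(D_q\xi)=(\p_s+1)(dH\xi)$ for all $\xi$. So $\theta'=\theta$, which
forces $\theta=0$, a contradiction.

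\step{Step 2.} \emph{We have $\|\eta\|\le C\|D_u^*\eta\|$.}

For $j\in\Z$ apply Step~1 to $e^{-\mu|s-j|}\eta$. The derivative of the
weight contributes at most $C\mu\|e^{-\mu|s-j|}\eta\|_\infty$. For a small
fixed $\mu>0$ this is absorbed by the left hand side. Hence
\[
 \sup_{[j,j+1]}|\eta|^2\le C\int_\R e^{-2\mu|s-j|}\,|D_u^*\eta|^2\,ds .
\]
Now sum over $j$.

\medskip
By Step~2 and the Riesz representation theorem, for every $y\in L^2$ the
equation $D_u\xi=y$ has a weak solution with $\|\xi\|\le C\|y\|$. The
equation then gives $\|\nabla_s\xi\|\le C\|y\|$.
\end{proof}

\subsection{Definition of $\Tt^\eps$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:right} with $r=1$ and Lemma~\ref{le:elim} give the
Morse--Smale property. Proposition~\ref{prop:right} also shows that
\[
 \mathcal Z:=\{(r,u)\in[0,1]\times\Pp\mid\Gg^r(u)=0\}
\]
is a manifold with boundary that submerses onto $[0,1]$. Let $\xi(r,u)$ be
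the solution of $D\Gg^r(u)\xi=-e_\eps(u)$ with the least $W^{1,2}$ norm.
Then $(1,\xi)$ is a smooth, shift invariant vector field on $\mathcal Z$.
By Lemma~\ref{le:apriori} and Proposition~\ref{prop:right} it satisfies
$\|\xi\|_{W^{1,2}}\le C\eps^2$.

Its integral curves exist for all $r\in[0,1]$. Indeed, since $\|u'\|$ is
bounded, the intrinsic and the Euclidean $W^{1,2}$ norms are uniformly
equivalent on $\mathcal Z$. So an integral curve is Lipschitz and has a
$W^{1,2}$ limit at each end of its interval of definition. The limit takes
values in $\overline U\cap\{|H|\le C\eps\}\subset U$. Hence it lies in
$\mathcal Z$, and the curve continues.

The flow from $r=0$ to $r=1$ is therefore a diffeomorphism
$\Gg_0^{-1}(0)\to\Gg_\eps^{-1}(0)$, whose inverse is the backward flow.
Composing it with $u\mapsto(u,T_\eps(u))$ defines $\Tt^\eps$. By
construction $\|u-q\|_{W^{1,2}}\le C\eps^2$, and so
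$\|\chi(u)-\chi(q)\|_{W^{1,2}}\le C\eps^2$.

It remains to estimate $\tau-\chi(u)$. We have $L_\eps\tau=H-b$, so $\tau$
is bounded in $L^\infty$ by Lemma~\ref{le:L}. Suppose that $u'$ is bounded
in $W^{m,2}$. Differentiating $L_\eps\tau=H-b$ up to $m+1$ times and applying
Lemma~\ref{le:L} each time bounds $\tau'$ in $W^{m,2}$.
Then~\eqref{eq:flow} bounds $u'$ in $W^{m+1,2}$. By induction $\tau'$ is
bounded in $W^{2,2}$. Now~\eqref{eq:rate} follows from
\[
 \tau-\chi(u)=\eps^2a^{-1}(\tau''+\tau').
\]
Finally, $C\|u-q\|\ge\|H(u)\|=\eps^2\|\tau'\|$, and $\|\tau'\|$ tends to
$\|\chi(q)'\|$. This proves optimality.
\end{proof}

\section{A priori estimates on loop space}\label{sec:apriori}

From now on we are in the setting of Theorem~\ref{thm:B}. Fix a compact
sublevel set $W_0$ of the radial coordinate whose interior contains the
support of $dH$. Let $\Jj$ be the space of smooth loops of
$\omega$-compatible almost complex structures that equal a fixed cylindrical
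one outside $W_0$. Fix $J\in\Jj$. The gradient of $H$ for the metric
$\omega(\cdot,J_t\cdot)$ is $Z:=-J_tX$.

Let $\inner\cdot\cdot$ be the $L^2$ inner product over $S^1$, taken at fixed
$s$. Along a cylinder $v$ we have the following functions of $s$:
\[
 h=h(v),\qquad a:=\inner ZZ,\qquad b:=\inner Z{J\p_tv},\qquad
 R:=\inner{\p_sv}{\p_sv}^{1/2}.
\]
The first expression in~\eqref{eq:floer} is
$P(v,\tau):=\p_sv+J\p_tv+\tau Z$, and
\begin{equation}\label{eq:ZP}
 \inner ZP=h'+b+a\tau .
\end{equation}
As in~\eqref{eq:key}, solutions of~\eqref{eq:floer} therefore satisfy
\begin{equation}\label{eq:sol}
 \p_tv=\tau X+J\p_sv,\qquad a\tau=-b-h',\qquad L_\eps\tau=h-b .
\end{equation}
The functional $b$ is the integral over the loop of the one-form
$\theta_t:=dH\circ J_t$. So its first variation involves no derivative of
the variation $\xi$:
\begin{equation}\label{eq:db}
 db\,\xi=\int_0^1\bigl(d\theta_t(\xi,\p_tv)-(\p_t\theta_t)(\xi)\bigr)\,dt .
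\end{equation}

For $\eps\ge0$, an \textbf{$\eps$-trajectory} is a smooth solution
of~\eqref{eq:floer} such that $(v(s,\cdot),\tau(s))$ converges in $C^\infty$
to critical points of $\Aa_H$ as $s\to\mp\infty$. We write $\ev_\mp v$ for
the limits. Fix $\Lambda>0$. The trajectory is \textbf{in the window} if
both limits have action in $[-\Lambda,\Lambda]$. Its action $\alpha(s)$ then
satisfies
\begin{equation}\label{eq:energy}
 -\alpha'=R^2+\eps^{-2}h^2,\qquad
 \int_\R\bigl(R^2+\eps^{-2}h^2\bigr)\,ds\le2\Lambda ,
\end{equation}
where the term $\eps^{-2}h^2$ is omitted for $\eps=0$. Constants may depend
on $\Lambda$. The critical points with action in the window form a compact
manifold, so there are only finitely many critical values in it.

\subsection{Uniform bounds}

\begin{theorem}[Uniform a priori bounds]\label{thm:apriori}
There are positive constants $\eps_1$, $a_0$ and $c_m$, $m\ge0$, such that
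every $\eps$-trajectory in the window with $0\le\eps\le\eps_1$ satisfies
\[
 v(\R\times S^1)\subset W_0,\qquad a\ge a_0,\qquad
 \|dv\|_{C^m}+\|\tau\|_{C^m}\le c_m .
\]
\end{theorem}

\begin{proof}
Choose $\kappa\in(0,\frac12)$ such that $\{|H|\le\kappa\}$ is compact and
$\lambda(X)\ge\frac12$ on it. In particular, $|Z|$ is bounded below on this
set.

\step{Step 1.} \emph{The image of $v$ lies in $W_0$, and $|h|\le\kappa/2$.}

Outside $W_0$ the map $v$ is holomorphic for a cylindrical structure, so the
maximum principle gives the first claim. As in Lemma~\ref{le:confine}, the
inequality $|h'|\le CR$ and~\eqref{eq:energy} give $h^2\le C\eps$. Choose
$\eps_1$ small.

\step{Step 2.} \emph{There is a uniform lower bound $a\ge a_0>0$.}

Since $dH(X)=0$, we have $\p_tH(v)=dH(J\p_sv)$, whatever the size of $\tau$.
Let $\beta\colon\R\to[0,1]$ be a smooth function with support in
$[-\kappa,\kappa]$ that equals $1$ on $[-\kappa/2,\kappa/2]$. Put
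\[
 \psi:=\beta(H(v)),\qquad \mu(s):=\int_0^1\psi(s,t)^2\,dt .
\]
Then $|\p_s\psi|+|\p_t\psi|\le C|\p_sv|$. On each circle the function $H(v)$
attains its mean value $h$, so $\max_t\psi=1$. Hence
\[
 1\le\mu+2\sqrt\mu\,\|\p_t\psi\|_{L^2(S^1)}\le\mu+C\sqrt\mu\,R .
\]
Wherever $\mu\le\frac12$, this gives $\mu^{-1/2}\le CR$. We also have
$|\mu'|\le C\sqrt\mu\,R$. Therefore
\[
 |(\log\mu)'|\le CR^2\qquad\text{on }\{\mu\le\tfrac12\}.
\]
As $\mu(-\infty)=1$, the energy bound~\eqref{eq:energy} yields
$\mu\ge\frac12e^{-2C\Lambda}$ everywhere. Finally, $a\ge\mu/C$.

We shrink $\eps_1$ so that Lemma~\ref{le:L} applies to all coefficients
between $a_0/2$ and $2\sup|Z|^2$.

\step{Step 3.} \emph{The multiplier $\tau$ is uniformly bounded.}

At times when $R$ is small we use the argument of Cieliebak and Frauenfelder
\cite[\S3]{CF09}. Since $|H(v)|\le|h|+CR$, there is $\rho>0$ such that
$R(s)\le\rho$ implies $|H(v(s,\cdot))|\le\kappa$. By~\eqref{eq:sol}
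\[
 \alpha=-\tau\Bigl(\int_0^1\lambda(X)\,dt-h\Bigr)
 -\int_0^1\lambda(J\p_sv)\,dt .
\]
At such a time the bracket is at least $\frac14$. So $|\tau|\le C$, and then
$|b|\le a|\tau|+|h'|\le C$. By~\eqref{eq:energy} every interval of length
$1+2\Lambda/\rho^2$ contains such a time.

At all times, \eqref{eq:sol} and Step~2 give $a_0|\tau|\le|b|+CR$.
Using~\eqref{eq:db} we obtain
\[
 |b'|\le C\bigl(R^2+R|\tau|+R\bigr)\le C(R^2+R)(1+|b|).
\]
The integral of $R^2+R$ over an interval of the above length is uniformly
bounded. By Gronwall's lemma $b$ is uniformly bounded. Now apply
Lemma~\ref{le:L} with $E=L^\infty$ to $L_\eps\tau=h-b$.

\step{Step 4.} \emph{The derivatives $dv$ and $\tau'$ are uniformly bounded.}

For each trajectory $N:=1+\sup|dv|$ is finite. We have $|a'|+|h'|\le CN$ and
$|b'|\le CN^2$. The equation $L_\eps\tau'=h'-b'-a'\tau$ and Lemma~\ref{le:L}
give $|\tau'|\le CN^2$.

Suppose that $N\to\infty$ along a sequence. Rescale by the factor $N$ at
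points where $|dv|\ge N/2$. The rescaled maps have gradient at most $1$.
They solve Cauchy--Riemann equations whose inhomogeneous terms
$-N^{-1}\tau Z$ tend to zero uniformly and have bounded first derivatives.
By elliptic estimates \cite[App.~B.4]{MS12} a subsequence converges in
$C^1_\loc$ to a non-constant holomorphic plane in $W_0$. Its energy is
finite, so it extends to a holomorphic sphere. This contradicts exactness.

\step{Step 5.} \emph{All higher derivatives are uniformly bounded.}

Fix $p>2$. By Step~4 and elliptic estimates $v$ is bounded in $W^{2,p}$ on
all unit strips. Suppose that it is bounded there in $W^{m,p}$, with
$m\ge2$. Since $W^{m-1,p}$ is an algebra, the functions $a'$, $h'$ and,
by~\eqref{eq:db}, $b'$ are bounded in $W^{m-1,p}$ on unit intervals.
Differentiate $L_\eps\tau=h-b$ successively $m$ times and apply
Lemma~\ref{le:L} with $E=L^p_\ul$. This bounds $\tau$ in $W^{m,p}$ on unit
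intervals. Elliptic estimates then bound $v$ in $W^{m+1,p}$ on unit strips.
\end{proof}

\subsection{Exponential decay and compactness}

Consider a non-constant trajectory in the window. Let
$\alpha_0>\dots>\alpha_m$ be all critical values in
$[\alpha(+\infty),\alpha(-\infty)]$. For $1\le j\le m$ choose $s_j$ with
$\alpha(s_j)=\frac12(\alpha_{j-1}+\alpha_j)$.

\begin{proposition}[Uniform decay]\label{prop:decay}
There are constants $\delta_0,C_l>0$ such that for $0\le\eps\le\eps_1\le1$
and all $l\ge0$
\[
 |\nabla^l\p_sv(s,t)|\le C_l\sum_{j=1}^me^{-\delta_0|s-s_j|}.
\]
\end{proposition}

\begin{proof}
Let $\nabla\Aa_H$ be the gradient for $\eps=1$. A point $z$ near the critical
manifold can be written as $\exp_{z_0}\zeta$, with $z_0$ critical and
$\zeta$ orthogonal to the critical manifold. The Morse--Bott condition gives
$\|\zeta\|_{W^{1,2}}\le C\|\nabla\Aa_H(z)\|$, and Taylor's formula gives
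$|\Aa_H(z)-\Aa_H(z_0)|\le C\|\zeta\|^2_{W^{1,2}}$.

By Theorem~\ref{thm:apriori} all points of all our trajectories lie in one
$C^\infty$-compact set. On this set the gradient is bounded below away from
the critical manifold. So on the whole set $\|\nabla\Aa_H\|^2$ is at least a
constant $c>0$ times the distance from $\Aa_H$ to the set of critical
values. As $\eps\le1$, we have $-\alpha'\ge\|\nabla\Aa_H\|^2$.

Put $s_0=-\infty$ and $s_{m+1}=+\infty$. On $(s_j,s_{j+1})$ the function
$y:=\alpha-\alpha_j$ thus satisfies $y'\le-c|y|$. Integrate from $s_j$ where
$y>0$ and from $s_{j+1}$ where $y<0$. This gives
\[
 |y(s)|\le2\Lambda\bigl(e^{-c(s-s_j)}+e^{-c(s_{j+1}-s)}\bigr).
\]
So the square of the $L^2$ norm of $\p_sv$ on $[s-1,s+1]\times S^1$ is at
most $C\sum_je^{-c|s-s_j|}$. Interpolation with the bounds of
Theorem~\ref{thm:apriori} proves the claim with $\delta_0=c/4$.
\end{proof}

\begin{corollary}[Compactness]\label{cor:compact}
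Let $v_n$ be non-constant $\eps_n$-trajectories in the window, where
$0\le\eps_n\to0$. After passing to a subsequence, suitable shifts of $v_n$
converge in $C^\infty_\loc$ to non-constant $0$-trajectories
$v^1,\dots,v^l$ with
\[
 \ev_-v_n\to\ev_-v^1,\qquad \ev_+v^i=\ev_-v^{i+1},\qquad
 \ev_+v_n\to\ev_+v^l .
\]
For large $n$ the cylinder $v_n$ is homotopic, relative to the critical
manifolds, to the concatenation of the $v^i$. If $l=1$, the convergence also
holds with exponential weights $\delta<\delta_0$ on the ends.
\end{corollary}

\begin{proof}
Pass to a subsequence along which the times $s_j$ fall into clusters of
bounded diameter whose mutual distances tend to infinity. Shift each cluster
to the origin. Theorem~\ref{thm:apriori} gives limits that
solve~\eqref{eq:floer} with $\eps=0$. They are non-constant, because their
action attains a non-critical value. By Proposition~\ref{prop:decay}, the
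part of $v_n$ at distance more than $T$ from all clusters has total length
$O(e^{-\delta_0T})$ in each $C^m$ norm on loops. This gives the remaining
assertions.
\end{proof}

\section{Linearized operators on loop space}\label{sec:operators}

\subsection{Elimination of the multiplier}

Let $C^\mp$ be components of $\Crit\Aa_H$ in the window. On $C^\mp$ the
multiplier is a constant $\tau^\mp$, namely minus the action. So we may
regard $C^\mp$ as manifolds of loops. Fix $p>4$. Fix $\delta>0$ smaller than
$1$, than $\delta_0$, and than the moduli of the non-zero eigenvalues of the
Hessian of $\Aa_H$ in the window for $\eps=1$. This spectral gap cannot
shrink when the metric decreases, so the same $\delta$ serves for all
$\eps\in[0,1]$.

Let $\Bb$ be the Banach manifold of $W^{1,p}_\loc$ cylinders $v$ with
$\inf a>0$ that differ near $\mp\infty$ from some loop $\ev_\mp v\in C^\mp$
by a term in $W^{1,p}_\delta$. Let $\tau_*$ be a smooth function that equals
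$\tau^\mp$ near $\mp\infty$. We use the following standard fact
\cite{CF09,Fra04,RS95}.

\begin{itemize}
\item[(R1)] For $\eps>0$ the linearization of~\eqref{eq:floer} is Fredholm
 along any smooth path $(v,\tau)$ that converges exponentially to $C^\mp$.
 Its index is $\iota(v)+\dim C^-$, where $\iota(v)$ is a spectral flow of
 the Hessian. The integer $\iota(v)$ depends only on the homotopy class of
 $v$ relative to $C^\mp$, and it is additive under concatenation.
\end{itemize}

Since $h=0$ and $b+a\tau^\mp=0$ on $C^\mp$, the function $h-b-L_\eps\tau_*$
lies in $L^p_\delta$. Define
\begin{align*}
 T_\eps(v)&:=L_\eps^{-1}(h-b)=\tau_*+L_\eps^{-1}(h-b-L_\eps\tau_*),\\
 \Gg_\eps(v)&:=P(v,T_\eps(v)).
\end{align*}
Then $\Gg_\eps$ is a smooth section of the bundle of $L^p_\delta$ vector
fields. For $\eps=0$ it is defined on all of $\Bb$. For $0<\eps\le\eps_1$ we
consider it on the open set $\{\inf a>a_0/2\}$, which contains all
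$\eps$-trajectories from $C^-$ to $C^+$.

\begin{lemma}[Elimination]\label{le:elim2}
For $0\le\eps\le\eps_1$ the zeros of $\Gg_\eps$ are the $\eps$-trajectories
from $C^-$ to $C^+$. For $\eps>0$ the linearizations of $\Gg_\eps$ and
of~\eqref{eq:floer} have isomorphic cokernels, and $(\xi,\ell)\mapsto\xi$
identifies their kernels.
\end{lemma}

\begin{proof}
For $\eps>0$ repeat the proof of Lemma~\ref{le:elim}, using~\eqref{eq:ZP}.
Replace $dH$ by $\inner Z\cdot$, replace $dH^*\sigma$ by $\sigma Z$, and
replace $L^2$ by $L^p_\delta$. The operator $\p_s+1$ remains invertible
because $\delta<1$. For $\eps=0$ use $\inner Z{\Gg_0}=h'+h$.

It remains to see that zeros are smooth. By~\eqref{eq:db} the function $b$,
and hence $\tau=T_\eps(v)$, is bounded in $W^{1,p/2}$ on unit intervals. So
$v$ is bounded in $W^{2,p/2}$ on unit strips. Since $p/2>2$, Step~5 of
Theorem~\ref{thm:apriori} applies. It bounds all derivatives, so the
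convergence at the ends is in $C^\infty$.
\end{proof}

\begin{lemma}[Regular perturbation]\label{le:regular}
Let $v\in\Bb$ be a $0$-trajectory. In a chart and trivialization at $v$, the
first two derivatives of $\Gg_\eps$ are bounded near $v$, uniformly in
$\eps\in[0,\eps_1]$. Moreover,
\[
 \|\Gg_\eps(v)\|_{L^p_\delta}+\|D\Gg_\eps(v)-D\Gg_0(v)\|\le C\eps ,
\]
where the second norm is the operator norm.
\end{lemma}

\begin{proof}
The maps that assign to a cylinder the functions $a\in L^\infty$ and
$h-b-a\tau_*\in L^p_\delta$ are smooth on $\Bb$. So is
$P(\cdot,\tau_*+\sigma)$, jointly with $\sigma\in L^p_\delta$. The first
claim therefore follows from the uniform bounds on the derivatives of
$a\mapsto L_\eps^{-1}$.

Put $\tau=T_0(v)$. By Proposition~\ref{prop:decay} we have
$\tau'\in L^p_\delta$. So $T_\eps(v)-\tau=K_\eps\tau'$ is $O(\eps)$ in
$L^p_\delta$. Put
\[
 N\xi:=d(h-b)\,\xi-(da\,\xi)\,\tau .
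\]
By~\eqref{eq:db} we have $N\xi=\inner n\xi$ for a smooth vector field $n$
along $v$. All derivatives of $n$ converge at rate $\delta_0$ on the ends.
Hence $\xi\mapsto\p_s(a^{-1}N\xi)$ is a bounded operator
$T_v\Bb\to L^p_\delta$. Differentiate $L_\eps T_\eps=h-b$ and
use~\eqref{eq:K} to obtain
\[
 dT_\eps\,\xi-dT_0\,\xi=K_\eps\,\p_s(a^{-1}N\xi)
 -L_\eps^{-1}\bigl((da\,\xi)(T_\eps(v)-\tau)\bigr).
\]
Both terms on the right have operator norm $O(\eps)$.
\end{proof}

\subsection{Fredholm property}

Let $v$ be a $0$-trajectory and let $D$ be the linearization of
$P(\cdot,\tau)$ at $v$ with $\tau$ held fixed. In a unitary trivialization
$D=\p_s+J_0\p_t+S(s,t)$. Let $\Pi\xi:=\xi-a^{-1}\inner Z\xi Z$. The
linearized gradient equation of $\Aa|_{h^{-1}(0)}$ is
\[
 D^0_v:=\Pi D\colon\ \{\xi\in T_v\Bb\mid\inner Z\xi=0\}\to
 \{\eta\in L^p_\delta\mid\inner Z\eta=0\}.
\]
For the data she considers, the Fredholm property and the index of this
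operator are due to Konrad \cite{Kon25}.

\begin{lemma}\label{le:fredholm}
The operators $D^0_v$ and $D\Gg_0(v)$ have the same kernel and isomorphic
cokernels. They are Fredholm of index $\iota(v)+\dim C^-$.
\end{lemma}

\begin{proof}
We have $D\Gg_0\,\xi=D\xi+(a^{-1}N\xi)Z$. Linearizing $\inner Z{\Gg_0}=h'+h$
gives $\inner Z{D\Gg_0\,\xi}=(\p_s+1)\inner Z\xi$. So $D\Gg_0$ restricts to
$D^0_v$ and induces the isomorphism $\p_s+1$ on the quotients. This proves
the first claim.

In a unitary trivialization $D\Gg_0=\p_s+J_0\p_t+B(s)$. Here $B(s)$ is a
matrix function plus a rank one operator with smooth kernel, so it is a
lower order term in the elliptic estimates on unit strips. The limit
operators $A^\mp=J_0\p_t+B(\mp\infty)$ are block triangular. One diagonal
block is $1$. The other is the Hessian of $\Aa|_{h^{-1}(0)}$, which is
self-adjoint with kernel $TC^\mp$. After the shift by the weight $\delta$,
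they therefore have no spectrum on the imaginary axis, and their resolvents
decay like the inverse of the frequency along it. So the limit operators on
the cylinder are invertible in $L^2$, by Fourier transformation. They are
invertible in $L^p$ by the elliptic estimates and the summation used in
Step~2 of Proposition~\ref{prop:right}. As for Floer's operator, patching
these inverses with a local parametrix gives the Fredholm property.

To compute the index, let $D^\eps$ be the linearization of~\eqref{eq:floer}
along the path $(v,\tau)$. Since $P(v,\tau)=0$, linearizing~\eqref{eq:key}
gives
\[
 \Xi_vD^\eps(\xi,\ell)
 =\bigl(D\xi+(L_\eps^{-1}N\xi)Z,\ L_\eps^{-1}N\xi-\ell\bigr).
\]
So the first component is an operator with the same index as $D^\eps$. By
the proof of Lemma~\ref{le:regular} it converges in norm to $D\Gg_0$. Now
use (R1).
\end{proof}

\subsection{Cascades and transversality}

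Fix a Morse--Smale pair on $\Crit\Aa_H$, with Morse function $\mm$ and
downward flow $\varphi^r$. The generators are the critical points of $\mm$.
Cascades were introduced in \cite{Fra04}.

\begin{definition}\label{def:cascades}
An \textbf{$\eps$-flow line} $\vv$ from $x$ to $y$ with $m\ge1$ cascades
consists of non-constant $\eps$-trajectories $v_1,\dots,v_m$, each modulo
shift, and lengths $r_1,\dots,r_{m-1}\ge0$ such that
\begin{equation}\label{eq:match}
 \ev_-v_1\in W^u(x),\qquad \varphi^{r_i}(\ev_+v_i)=\ev_-v_{i+1},\qquad
 \ev_+v_m\in W^s(y).
\end{equation}
A flow line with no cascade is a non-constant flow line of $\mm$, modulo
shift. The \textbf{virtual dimension} is
\[
 d(\vv):=\sum_i\iota(v_i)+\ind_\mm x-\ind_\mm y-1 .
\]
Let $j(\vv)$ be the number of lengths $r_i$ that vanish. We call $\vv$
\textbf{regular} if the linearized operators of all $v_i$ are onto and the
conditions~\eqref{eq:match} are cut out transversally, with the vanishing
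lengths held fixed. We call $J$ \textbf{regular} if all $0$-flow lines are
regular.
\end{definition}

By Lemma~\ref{le:fredholm} the linearized problem at a $0$-flow line, modulo
shifts and with the vanishing lengths held fixed, has index
$d(\vv)-j(\vv)$. Hence for regular $J$
\begin{equation}\label{eq:dj}
 d(\vv)\ge j(\vv)\ge0\qquad\text{for all $0$-flow lines $\vv$.}
\end{equation}

The next proof follows Floer, Hofer and Salamon \cite{FHS95}. Their argument
for injective points breaks down when $\tau$ varies. In Rabinowitz--Floer
theory this is usually remedied by letting $J$ depend on $\tau$ \cite{AM18}.
For $\eps=0$ the multiplier is not an independent variable, so we use a Lie
bracket condition instead.

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(i)]
Let $\dim W=2n\ge4$. We work in one of Floer's separable Banach manifolds of
smooth perturbations of a given element of $\Jj$. It suffices to show that
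regularity in each window is a residual condition there.

\step{Step 1.} \emph{For an open and dense set of $J$, every critical loop
$\gamma$ in the window has a time $t$ such that
\begin{equation}\label{eq:four}
 X,\quad Z,\quad \p_tZ,\quad [X,Z]
\end{equation}
are linearly independent at $(t,\gamma(t))$.}

Openness follows from the compactness of the critical manifold. Where
$X\ne0$, the map $J\mapsto Z=-JX$ is a submersion onto $\{dH(Z)>0\}$. So the
$1$-jets of $Z$ at points with distinct times can be varied freely and
independently. In particular $\p_tZ$ and the derivative of $Z$ along $X$ can
be prescribed. Since $2n\ge4$, the jets that make~\eqref{eq:four} dependent
form a proper algebraic subset. Fix $2n$ distinct times. Dependence at all
of them has codimension at least $2n$, whereas the critical manifolds have
dimension at most $2n-1$. Density follows from parametric transversality.
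From now on let $J$ lie in this set.

\step{Step 2.} \emph{Let $\xi$ be a smooth vector field along a
$0$-trajectory with $D\xi=\sigma Z$ or $D^*\xi=\sigma Z$, where
$|\sigma(s)|\le C\|\xi(s)\|_{L^2(S^1)}$. If $\xi$ vanishes on a circle
$\{s\}\times S^1$, or on a non-empty open set on which $Z\ne0$, then
$\xi=0$.}

In the second case $\sigma$ vanishes on an interval $I$. By the Carleman
similarity principle \cite{FHS95} the field $\xi$ then vanishes on
$I\times S^1$. So we are in the first case. There we apply the theorem of
Agmon and Nirenberg \cite{AN67}: if $A$ is a symmetric operator on a Hilbert
space and $\|\xi'+A\xi\|\le C\|\xi\|$, then $\xi$ vanishes everywhere or
nowhere. Take $A=\pm J_0\p_t$.

Step~2 applies to $\xi=\p_sv$, with $\sigma=-\tau'=-a^{-1}N\xi$. In
particular, the action is strictly decreasing along a non-constant
$0$-trajectory.

\step{Step 3.} \emph{Every non-constant $0$-trajectory $v$ has an open box
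$\Omega\subset\R\times S^1$ on which $X$, $Z$ and $\p_sv$ are linearly
independent.}

By Step~1, applied to $\ev_+v$, the vectors~\eqref{eq:four} are independent
at $(t,v(s,t))$ for all $(s,t)$ in some open box. Suppose that
$\p_sv=\mu_1X+\mu_2Z$ throughout this box. Then
$\p_tv=(\tau+\mu_2)X-\mu_1Z$ by~\eqref{eq:sol}. Modulo $X$ and $Z$, the
identity $\p_t\p_sv=\p_s\p_tv$ reads
\[
 \bigl(\mu_1^2+\mu_2(\tau+\mu_2)\bigr)[X,Z]+\mu_2\,\p_tZ\equiv0 .
\]
Hence $\mu_2=0$, and then $\mu_1=0$. This contradicts Step~2.

We shrink $\Omega$ so that $(s,t)\mapsto(t,v(s,t))$ embeds it.

\step{Step 4.} \emph{Let $v_1,\dots,v_m$ be non-constant $0$-trajectories
with disjoint action ranges, and let $v=v_i$. Then $\Omega$ contains a
non-empty open set of points $(s,t)$ such that $v(s,t)\ne v_j(s',t)$ for all
$(j,s')\ne(i,s)$ with $s'\in[-\infty,\infty]$.}

The condition is open, because $[-\infty,\infty]$ is compact and $v$ is an
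immersion in $s$ on $\Omega$. Suppose that it holds nowhere in $\Omega$.

Consider the points of $\Omega$ at which $v(s,t)=v_j(s',t)$ with
$s'=\pm\infty$ or with $\p_sv_j(s',t)=0$. By Sard's theorem they form a null
set for each fixed $t$. They also form an $F_\sigma$ set, hence a meagre
one. The remaining points are covered by countably many closed sets
\[
 \{(s,t)\in Q\mid v(s,t)=v_j(s',t)\text{ for some }(s',t)\in Q'\}.
\]
Here $Q\subset\Omega$ and $Q'$ are compact boxes, disjoint if $j=i$, and
$(t,v_j)$ embeds a neighborhood of $Q'$. By Baire's theorem one of these
sets has interior points. On its interior $v(s,t)=v_j(\phi(s,t),t)$ for a
smooth function $\phi$.

Put $\zeta:=(\p_sv_j)(\phi,t)$. Then $\p_sv=(\p_s\phi)\zeta$, and
comparing $t$-derivatives by means of~\eqref{eq:sol} gives
\[
 \bigl(\tau(s)-\tau_j(\phi)\bigr)X
 =\bigl(\p_t\phi+(1-\p_s\phi)J\bigr)\zeta .
\]
By Step~3 the vectors $X$ and $\zeta$ are linearly independent over
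$\mathbb C$. So locally $\phi=s+s_*$ for a constant $s_*$, and
$\tau(s)=\tau_j(s+s_*)$. Thus $v$ and $v_j(\cdot+s_*,\cdot)$ solve the same
Floer equation on a strip $I\times S^1$ and agree on an open subset of it.
By unique continuation \cite{FHS95} they agree on the whole strip. Comparing
actions gives $j=i$ and $s_*=0$. This contradicts $Q\cap Q'=\emptyset$.

\step{Step 5.} \emph{Conclusion.}

A variation $\hat J$ of $J$ changes the constrained equation for $v_i$ by
$\Pi(\hat JJ\p_sv_i)$. We claim that the universal operator
\[
 (\xi_1,\dots,\xi_m,\hat J)\mapsto
 \bigl(D^0_{v_i}\xi_i+\Pi(\hat JJ\p_sv_i)\bigr)_{i=1}^m
\]
is onto, even when all $\xi_i$ have asymptotic values zero. Its image is
closed by Lemma~\ref{le:fredholm}. Let $(\eta_i)$ annihilate the image,
where $\inner Z{\eta_i}=0$. Testing with $\Pi\xi$ for compactly supported
$\xi$ gives
\[
 D^*\eta_i=\sigma_iZ,\qquad \sigma_i=a^{-1}\inner{\eta_i}{DZ}.
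\]
So $\eta_i$ is smooth. Suppose that $\eta_i\ne0$ at one of the points of
Step~4. As in \cite{FHS95}, a variation $\hat J$ supported near
$(t,v_i(s,t))$ then pairs non-trivially with $\eta_i$ and trivially with the
other $\eta_j$, which is impossible. Hence $\eta_i$ vanishes on an open
subset of $\Omega$, and $\eta_i=0$ by Step~2. This proves the claim.

It follows that the universal space of tuples $(v_1,\dots,v_m,J)$ is a
Banach manifold on which the $2m$ evaluation maps form a submersion. So the
conditions~\eqref{eq:match} are transverse on it, for every choice of the
set of vanishing lengths. There are countably many such problems, and the
Sard--Smale theorem completes the proof.
\end{proof}

\section{Implicit function theorem II -- loop space}\label{sec:IFT2}

Throughout this section $J$ is regular and $x,y$ are generators in the
window.

\subsection{The bijection}

\begin{lemma}[No breaking]\label{le:nobreak}
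Let $0\le\eps_n\to0$ and let $\vv_n$ be $\eps_n$-flow lines from $x$ to $y$
with $d(\vv_n)\le0$. Then a subsequence has $d(\vv_n)=0$ and converges to a
$0$-flow line $\vv$ with $d(\vv)=j(\vv)=0$. The lengths converge and, after
shifts, each cascade converges in its manifold $\Bb$.
\end{lemma}

\begin{proof}
The number of cascades is bounded by the number of critical values in the
window. Apply Corollary~\ref{cor:compact} to the cascades, and the
compactness theorem of Morse theory to the segments of the flow of $\mm$.
A subsequence converges to a chain $\vv^1,\dots,\vv^l$ of $0$-flow lines
that leads from $x$ to $y$. If a cascade breaks, the limit has a vanishing
length. If a segment of the flow of $\mm$ breaks, or if a length tends to
infinity, then $l\ge2$. By (R1), for large $n$,
\[
 \sum_{i=1}^l\bigl(d(\vv^i)+1\bigr)=d(\vv_n)+1\le1 .
\]
By~\eqref{eq:dj} this forces $l=1$ and $d(\vv^1)=j(\vv^1)=d(\vv_n)=0$. So
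nothing breaks, and the last assertion of Corollary~\ref{cor:compact} gives
convergence in $\Bb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(ii)]
Flow lines without cascades do not depend on $\eps$. Let $\vv$ be a $0$-flow
line with $m\ge1$ cascades and $d(\vv)=0$. By~\eqref{eq:dj} all its lengths
are positive. We remove the shifts by prescribing, for each cascade, the
value of $\int_0^1\Aa(v_i(s,\cdot))\,ds$. This is a smooth function on $\Bb$
with non-zero derivative in the direction $\p_sv_i$.

Let $\Phi_\eps$ be the map whose components are the sections
$\Gg_\eps(v_i)$, the conditions~\eqref{eq:match} in local coordinates, and
these $m$ normalizations. Only the first group of components depends on
$\eps$. By regularity and Lemma~\ref{le:fredholm}, the derivative
$D\Phi_0(\vv)$ is onto and has index $d(\vv)=0$. So it is invertible.

By Lemma~\ref{le:regular} we have $\Phi_\eps(\vv)\to0$ and
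$D\Phi_\eps(\vv)\to D\Phi_0(\vv)$, and the second derivatives are uniformly
bounded near $\vv$. The contraction principle gives a neighborhood of $\vv$,
independent of $\eps$, in which $\Phi_\eps$ has exactly one zero $\vv^\eps$
for all small $\eps\ge0$. The derivative at $\vv^\eps$ is invertible, and
$\vv^\eps\to\vv$ as $\eps\to0$. By Lemma~\ref{le:elim2} the zero $\vv^\eps$
is a regular $\eps$-flow line, and $d(\vv^\eps)=0$ by (R1).

Now let $\vv_n$ be $\eps_n$-flow lines that converge to $\vv$ as in
Lemma~\ref{le:nobreak}. After small further shifts they satisfy the
normalizations. Hence $\vv_n=\vv^{\eps_n}$ for large $n$.

Taking $\eps_n=0$, we see that the set of $0$-flow lines with $d=0$ is
compact and discrete, so it is finite. The map $\vv\mapsto\vv^\eps$ is
injective for small $\eps$, because the limit $\vv$ is determined up to
shifts by the family $\vv^\eps$. Suppose that for some sequence $\eps_n\to0$
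there were $\eps_n$-flow lines with $d\le0$ outside its image. Then
Lemma~\ref{le:nobreak} and the previous paragraph would give a
contradiction. As the window contains finitely many generators, one
$\eps_0$ serves for all $x$ and $y$.
\end{proof}

The proof shows slightly more. For $\eps\le\eps_0$ there is no $\eps$-flow
line of negative virtual dimension in the window, and those of virtual
dimension zero have positive lengths.

\subsection{The chain isomorphism}

Let $\mathrm{CF}$ be the $\Z_2$ vector space of formal sums of generators
whose actions are bounded above. Let $\p^0$ be the operator on $\mathrm{CF}$
whose matrix entries count the $0$-flow lines with $d=0$. We recall the
construction of the Rabinowitz--Floer complex \cite{CF09,Fra04,AM18}.

\begin{itemize}
\item[(R2)] For fixed $\eps>0$, the flow lines in a window are compact up to
 breaking, also as $J$ varies slightly. An arbitrarily small perturbation of
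 $J$, depending also on $\tau$, makes them all regular. Counting those with
 $d=0$ then defines a boundary operator on $\mathrm{CF}$. Two choices of
 $\eps$ and $J$ are related by a continuation chain map. Since only the
 metric varies, while $\Aa_H$ and the Morse--Smale pair stay fixed, this map
 is the identity plus terms that strictly lower the action.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(iii)]
Let $\p$ be a Rabinowitz--Floer boundary operator for $\eps=1$. Let
$\mathrm{CF}^\Lambda$ be the finite dimensional subquotient spanned by the
generators with action in $[-\Lambda,\Lambda]$. Given $\Lambda$, fix
$\eps\in(0,\eps_0]$ as in~(ii).

A small perturbation of $J$ does not change the number of $\eps$-flow lines
with $d=0$ in the window. Indeed, the existing ones are regular, so each
persists uniquely. No others appear: since there is no $\eps$-flow line with
$d<0$, the count of dimensions in Lemma~\ref{le:nobreak} excludes breaking
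as the perturbation tends to zero. By~(ii), the operator $\p^0$ therefore
agrees on $\mathrm{CF}^\Lambda$ with a Rabinowitz--Floer boundary operator.
Each matrix entry of $\p^0\p^0$ is computed inside some window, so
$\p^0\p^0=0$.

Let $I_\Lambda$ be the set of chain maps
$(\mathrm{CF}^\Lambda,\p^0)\to(\mathrm{CF}^\Lambda,\p)$ that are the
identity plus terms which strictly lower the action. This set is finite, and
it is non-empty by (R2). Passing to subquotients gives maps
$I_{\Lambda+1}\to I_\Lambda$. An inverse limit of non-empty finite sets is
non-empty. An element of $\varprojlim I_\Lambda$ is a triangular matrix with
ones on the diagonal that intertwines $\p^0$ and $\p$. It acts on
$\mathrm{CF}$ and preserves the action filtration. Its inverse is given by a
geometric series and preserves the filtration as well.
\end{proof}

\end{document}
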